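\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bt}{\widetilde{B}}
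\newcommand{\Lh}{\widehat{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\title{Super Cluster Algebras from Arbitrary Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define super cluster algebras in which even and odd variables mutate together by the super Ptolemy relations of Penner and Zeitlin, and we show that every quiver supports one. We prove the Laurent phenomenon for even and odd variables, show that the exchange graph is the classical one, and classify the finite types. For quivers of full rank with a green-to-red sequence, we construct a canonical basis containing the super cluster monomials. The odd variables can be taken to be free exactly when the quiver is, modulo $2$, the line graph of a multigraph.
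\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\setlength{\parskip}{0.618em}

\section*{Introduction}

A \emph{cluster algebra} is generated by variables which are produced from a quiver by repeated mutation. Three results organize the subject: the Laurent phenomenon \cite{fz1}, the finite type classification \cite{fz2}, and the existence of canonical bases, conjectured in \cite{fg} and proved under suitable hypotheses in \cite{ghkk}. When the quiver comes from a triangulated surface, the cluster variables are $\lambda$-lengths and mutation is Ptolemy's relation \cite{fst,ft}. None of the three results needs a surface.

Penner and Zeitlin found a supersymmetric Ptolemy relation, in which a flip changes one even and two odd coordinates \cite{pz}. Musiker, Ovenhouse, and Zhang proposed it as the model for a super cluster algebra. For polygons they proved Laurent expansions in terms of $T$-paths \cite{moz1}, double dimer covers \cite{moz2}, and matrix products \cite{moz3}, and they connected it with the superfriezes of \cite{mot}. Later work gave a representation-theoretic formula in type $A$ \cite{cfgs} and treated the torus and annuli \cite{mus}. All of these results use the surface.

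General definitions of cluster superalgebras have also been proposed. Ovsienko and Shapiro \cite{ovs,os} prove a Laurent phenomenon, but their odd variables are frozen. They pose the problem of finding a mutation of odd variables which extends the coordinate changes of \cite{mot,pz,ipz}. Odd variables do change in \cite{lmrs}, in the super Pl\"ucker examples of \cite{sv}, and in \cite{song}, but by other rules. As far as we know, no definition for general quivers has been given whose mutation is that of Penner and Zeitlin.

The purpose of this paper is to give such a definition, and to prove the three results above for it. The exchange relation is
\[ x_kx_k' = M_+ + M_- + \sqrt{M_+M_-}\;\sigma\theta , \]
and the same mutation rotates the odd variables $\sigma,\theta$ through the angle $\arctan\sqrt{M_+/M_-}$. The trinomial looks like an exchange polynomial of Chekhov and Shapiro \cite{cs}. However, its middle coefficient is changed by neighboring mutations, through formulas with square roots of sums in the denominator, so their Laurent theorem does not apply. What replaces the surface is a condition on the exchange matrix \emph{modulo $2$}. We do not treat the $\mathcal N=2$ relations of \cite{ipz} or super Grassmannians.

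The paper is organized as follows.

\begin{itemize}
\item In Section 1, we recall classical mutation and the super Ptolemy relations.
\item Section 2 defines super seeds and their mutations.
\item In Section 3, we construct seeds. We recover the Penner--Zeitlin flip, show that every quiver occurs (Theorem \ref{thm:every}), and determine when the odd variables can be free (Theorem \ref{thm:free}).
\item Section 4 contains the two lemmas behind the main theorem.
\item Section 5 presents the main theorem (Theorem \ref{thm:laurent}), the Laurent phenomenon for all even and odd variables.
\item In Section 6, we show that Newton polytopes and periodicities are the classical ones (Theorem \ref{thm:sync}), and we classify the finite types.
\item Section 7 describes mutation by wall-crossing automorphisms.
\item In Section 8, we use these to construct the canonical basis (Theorem \ref{thm:basis}).
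\item Section 9 gives examples and open questions.
\end{itemize}

\section{Mutations and Super Ptolemy Relations}

Fix integers $N\geq n\geq1$. An \emph{exchange matrix} is an $N\times n$ integer matrix $\Bt=(b_{ik})$ whose top square block $B$ satisfies $d_jb_{jk}=-d_kb_{kj}$ for fixed positive integers $d_1,\dots,d_n$. For a quiver, $B$ is skew-symmetric and all $d_k=1$. The indices $j,k$ always lie in $\{1,\dots,n\}$, and indices larger than $n$ are \emph{frozen}. Write $[b]_+=\max(b,0)$. The mutated matrix $\mu_k\Bt$ has $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise
\begin{equation}\label{eq:matrix}
b'_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+ .
\end{equation}
We say that $\Bt$ has \emph{full rank} if its rank is $n$. This property is preserved by mutation \cite{bfz}. The classical exchange relation is $x_kx_k'=M_++M_-$, where $M_\pm=\prod_i x_i^{[\pm b_{ik}]_+}$.

Now consider a triangulated surface with an orientation on each arc. The coordinates of \cite{pz} are an even \emph{$\lambda$-length} for each arc and an odd \emph{$\mu$-invariant} for each triangle. With the labels of Figure \ref{fig:flip}, which follow \cite{moz2}, a flip acts by
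\begin{equation}\label{eq:pz}
ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\sigma'=\frac{\sigma\sqrt{bd}-\theta\sqrt{ac}}{\sqrt{ac+bd}},\qquad
\theta'=\frac{\theta\sqrt{bd}+\sigma\sqrt{ac}}{\sqrt{ac+bd}} .
\end{equation}
It also reverses the orientation of $b$, and keeps those of $a,c,d$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.8]
\draw (-2,0)--node[above left]{$a$}(0,2)--node[above right]{$b$}(2,0)--node[below right]{$c$}(0,-2)--node[below left]{$d$}(-2,0);
\draw[-latex] (-2,0)--(0.2,0); \draw (0,0)--(2,0);
\node at (-0.8,0.3){$e$}; \node at (0,1){$\theta$}; \node at (0,-1){$\sigma$};
\draw[->] (2.8,0)--(4.2,0);
\begin{scope}[shift={(7,0)}]
\draw (-2,0)--node[above left]{$a$}(0,2)--node[above right]{$b$}(2,0)--node[below right]{$c$}(0,-2)--node[below left]{$d$}(-2,0);
\draw[-latex] (0,-2)--(0,0.2); \draw (0,0)--(0,2);
\node at (0.3,0.9){$f$}; \node at (-1,0){$\theta'$}; \node at (1,0){$\sigma'$};
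\end{scope}
\end{tikzpicture}
\caption{The flip of an oriented arc.}
\label{fig:flip}
\end{figure}

\section{Super Seeds}

The last two formulas in \eqref{eq:pz} describe a rotation. The element $\sigma\theta$ is fixed by this rotation, and it annihilates the variables being rotated. We begin by isolating these properties.

\begin{definition}
An \emph{odd datum} $(\Lambda,\kk,\eps)$ consists of
\begin{itemize}
\item a finite-dimensional real supercommutative algebra $\Lambda=\RR\oplus\nn$, where $\nn$ is a nilpotent ideal,
\item a Lie algebra $\kk$ of even derivations of $\Lambda$, and
\item an injective linear map $\eps$ from $\kk$ to the even part of $\nn$, with $E(\eps(F))=\eps([E,F])$.
\end{itemize}
A \emph{rotor} is an element $E\in\kk$, possibly zero, such that
\[ E^3=-E,\qquad \eps(E)^2=0,\qquad \eps(E)\cdot E\Lambda=0 . \]
\end{definition}

A \emph{rotation} is a product $\rho$ of automorphisms $\exp F$ with $F\in\kk$. It satisfies $\rho\,\eps(E)=\eps(\rho E\rho^{-1})$, so conjugation by $\rho$ permutes the rotors. For a rotor $E$ we have $\Lambda=\ker E\oplus E\Lambda$, and $E^2=-1$ on $E\Lambda$. Thus $\exp(\pi E)$ is $1$ on $\ker E$ and $-1$ on $E\Lambda$.

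\begin{example}\label{ex:grass}
The \emph{Grassmann datum} has $\Lambda=\bigwedge(\theta_1,\dots,\theta_r)$ and $\kk=\mathfrak{so}(r)$. For $s\neq t$, let $E_{st}$ send $\theta_t\mapsto\theta_s$ and $\theta_s\mapsto-\theta_t$, and kill the other generators. Put $\eps(E_{st})=\theta_s\theta_t$, which is the usual isomorphism $\mathfrak{so}(r)\cong\bigwedge^2\RR^r$. Let $\theta_S$ be the product of the generators in a subset $S$. Then $E_{st}\theta_S=0$ unless $S$ contains exactly one of $s,t$, and in that case $E_{st}^2\theta_S=-\theta_S$. It follows that $E_{st}$ is a rotor.
\end{example}

Let $\OO$ be the ring of real analytic functions on $\RR_{>0}^N$. We work inside $\Frac(\OO)\otimes\Lambda$. The \emph{body} $\bar f$ of an element $f$ is its reduction modulo $\nn$. An even element of $\OO\otimes\Lambda$ is \emph{positive} if its body is everywhere positive. Analytic functions, and in particular square roots, are evaluated on positive elements by their Taylor series, which terminate.

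\begin{definition}
A \emph{super seed} $\Sigma=(\Bt,E,x,\varphi)$ consists of an exchange matrix $\Bt$, rotors $E_1,\dots,E_n$, positive elements $x_1,\dots,x_N$ with algebraically independent bodies, and a homomorphism of superalgebras $\varphi\colon\Lambda\to\OO\otimes\Lambda$ whose $\OO$-linear extension is bijective. With $\tau_j=\exp(\pi E_j)$, we require the \emph{parity condition}
\begin{equation}\label{eq:parity}
\tau_jE_k\tau_j=(-1)^{b_{jk}}E_k\qquad\text{for all } j,k .
\end{equation}
\end{definition}

For instance, $x$ can be the coordinate functions and $\varphi$ the inclusion. We call such a seed \emph{standard}. In general $\varphi$ records the current values of the odd variables.

Write $\eps_k=\eps(E_k)$ and $\rho_k=\exp(\frac\pi2E_k)$. Condition \eqref{eq:parity} implies that the involutions $\tau_j$ commute, and that $\tau_j\eps_k=(-1)^{b_{jk}}\eps_k$. So $\eps_k$ lies in $\ker E_j$ or in $E_j\Lambda$, according to the parity of $b_{jk}$. Therefore
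\begin{equation}\label{eq:cases}
\begin{aligned}
&E_j\eps_k=0\ \text{ and }\ [E_j,E_k]=0 &&\text{if $b_{jk}$ is even},\\
&E_j^2\eps_k=-\eps_k\ \text{ and }\ \eps_j\eps_k=0 &&\text{if $b_{jk}$ is odd}.
\end{aligned}
\end{equation}

\begin{definition}\label{def:mutation}
Let $z_k=\prod_ix_i^{b_{ik}/2}=\sqrt{M_+/M_-}$ and $\alpha=\arctan z_k$. The \emph{mutation} $\mu_k\Sigma=(\mu_k\Bt,E',x',\varphi')$ has $x_i'=x_i$ for $i\neq k$, and
\begin{align*}
x_kx_k'&=M_++M_-+d_k\sqrt{M_+M_-}\;\varphi(\eps_k),\\
\varphi'(\lambda)&=\varphi(\lambda)+\sin\alpha\;\varphi(E_k\lambda)+(1-\cos\alpha)\,\varphi(E_k^2\lambda),\\
E_j'&=\begin{cases}\rho_k^{-1}E_j\rho_k&\text{if } b_{jk}<0,\\ E_j&\text{if } b_{jk}\geq0.\end{cases}
\end{align*}
\end{definition}

For a rotation $\rho$, we call $\Sigma$ and $(\Bt,\rho^{-1}E\rho,x,\varphi\rho)$ \emph{equivalent}. Mutation clearly respects equivalence. The \emph{opposite} seed is $\Sigma^\op=(-\Bt,-E,x,\varphi)$, over the datum $(\Lambda,\kk,-\eps)$.

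\begin{prop}\label{prop:seed}
The mutation $\mu_k\Sigma$ is a super seed, and
\begin{equation}\label{eq:tau}
\tau_j'=\tau_j\tau_k^{[-b_{jk}]_+}.
\end{equation}
Moreover, $\mu_k\mu_k\Sigma$ is equivalent to $\Sigma$, and $\mu_k(\Sigma^\op)$ is equivalent to $(\mu_k\Sigma)^\op$.
\end{prop}

\begin{proof}
The bodies mutate classically, so they remain positive and algebraically independent. The map $\varphi'$ is obtained by substituting $\alpha$ for $t$ in $\varphi\exp(tE_k)$, so it is a homomorphism. On the graded algebra associated with the powers of $\nn$ it induces $\varphi\exp(\bar\alpha E_k)$, so its $\OO$-linear extension is bijective.

Equation \eqref{eq:tau} holds because $\tau_j\rho_k\tau_j$ is $\rho_k$ for even $b_{jk}$ and $\rho_k^{-1}$ for odd $b_{jk}$. By \eqref{eq:cases}, $E_j'=[E_j,E_k]$ if $b_{kj}$ is odd and positive, and $E_j'=E_j$ otherwise. So for $i\leq n$, conjugation by $\tau_i$ multiplies $E_j'$ by $(-1)^{b_{ij}+b_{ik}[b_{kj}]_+}$. By \eqref{eq:tau} and \eqref{eq:matrix}, conjugation by $\tau_i'$ multiplies it by $(-1)^{b'_{ij}}$. This is the parity condition.

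Both remaining operations interchange $M_+$ and $M_-$ and keep $\varphi(\eps_k)$, so their angle is $\frac\pi2-\alpha$. Recall that $E_j$ commutes with $\rho_k$ when $b_{jk}=0$. We get
\[ \mu_k\mu_k\Sigma=(\Bt,\rho_k^{-1}E\rho_k,x,\varphi\rho_k),\qquad
\mu_k(\Sigma^\op)=(-\mu_k\Bt,-\rho_kE'\rho_k^{-1},x',\varphi'\rho_k^{-1}).\qedhere \]
\end{proof}

The odd variables must be multiplied by suitable square roots before they can be Laurent polynomials. The involutions $\tau_k$ say which ones. For $m\in(\frac12\ZZ)^N$, put
\[ \Lambda_m=\{\lambda\in\Lambda:\ \tau_k\lambda=(-1)^{2m_k}\lambda\ \text{ for all } k\leq n\},\qquad L_m=x^m\varphi(\Lambda_m). \]

\begin{definition}
The \emph{Laurent ring} of $\Sigma$ is $L_\Sigma=\sum_mL_m$. An element of $L_m$ is a \emph{monomial}, and it is a \emph{super cluster monomial} if $m_k\geq0$ for all $k\leq n$. Consider all seeds obtained from $\Sigma$ by sequences of mutations. The \emph{super cluster algebra} $\cA$ is generated by their super cluster monomials. The \emph{upper super cluster algebra} $\UU$ is the intersection of their Laurent rings.
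\end{definition}

Equivalent and opposite seeds have the same spaces $L_m$. When $\Lambda=\RR$ we recover the usual cluster algebra and upper cluster algebra, with the square roots of the frozen variables adjoined and inverted.

\section{Seeds from Graphs, Surfaces, and Quivers}

\subsection{Graphs}

A \emph{graph seed} is a seed over the Grassmann datum in which each $E_k$ is either zero or some $E_{st}$. We record it by a directed graph $\Gamma$ on $\{1,\dots,r\}$, with an edge $k\colon s\to t$ whenever $E_k=E_{st}$. Parallel edges are allowed. The parity condition becomes
\begin{equation}\label{eq:graph}
b_{jk}\equiv\#\{\text{common endpoints of $j$ and $k$}\}\pmod 2
\end{equation}
for every edge $k$ and every index $j$. Here an index which is not an edge has no endpoints.

Write $\theta_s$ for $\varphi(\theta_s)$. Mutation at an edge $k\colon s\to t$ changes three variables:
\begin{equation}\label{eq:graphmut}
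x_kx_k'=M_++M_-+d_k\sqrt{M_+M_-}\,\theta_s\theta_t,\qquad
\theta_s'=\frac{\theta_s-z_k\theta_t}{\sqrt{1+z_k^2}},\qquad
\theta_t'=\frac{\theta_t+z_k\theta_s}{\sqrt{1+z_k^2}}.
\end{equation}
Since $\rho_k^{-1}$ sends $\theta_s\mapsto\theta_t$ and $\theta_t\mapsto-\theta_s$, the graph changes as follows. For each edge $j$ with $b_{jk}<0$, an end of $j$ at $s$ slides to $t$, and an end at $t$ slides to $s$. A slide of the second kind also reverses $j$.

The super cluster monomials include the \emph{even cluster variables} $x_k$ and the \emph{odd cluster variables} $\theta_s\prod_k\sqrt{x_k}$, where the product is over the edges at $s$.

\subsection{Surfaces}

Let $T$ be an oriented triangulation without self-folded triangles. Let $\Bt$ be its signed adjacency matrix \cite{fst}, with the boundary segments frozen. We choose the sign so that $a,c$ contribute $1$ and $b,d$ contribute $-1$ to column $e$ in Figure \ref{fig:flip}. Let $\Gamma$ be the dual graph, with each edge directed from the right side of its arc to the left side.

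\begin{prop}\label{prop:surface}
These data define a graph seed. If a flip creates no self-folded triangle, then the corresponding mutation is the Penner--Zeitlin transformation, including its effect on orientations.
\end{prop}

\begin{proof}
Each triangle containing two distinct arcs $j,k$ contributes $\pm1$ to $b_{jk}$, which gives \eqref{eq:graph}. In Figure \ref{fig:flip} the edge $e$ is $\sigma\to\theta$, and $M_+=ac$, $M_-=bd$. So \eqref{eq:graphmut} is \eqref{eq:pz}. The end of $d$ slides from $\sigma$ to $\theta'$. The end of $b$ slides from $\theta$ to $\sigma'$, and $b$ is reversed. The result is the directed dual graph of the new triangulation.
\end{proof}

\subsection{Arbitrary quivers}

For a general quiver, we let one mutation rotate several pairs of odd variables, all with the same product.

\begin{theorem}\label{thm:every}
Every quiver underlies a super seed with the following properties. The algebra $\Lambda$ is generated by odd elements. For each $k$, these generators are divided, up to sign, into some which are killed by $E_k$ and one or more pairs $(\sigma,\theta)$ with
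\[ E_k\theta=\sigma,\qquad E_k\sigma=-\theta,\qquad \sigma\theta=\eps_k\neq0 . \]
The same holds after any sequence of mutations. Thus every mutation has the form \eqref{eq:pz} on each of its pairs, with $ac$ and $bd$ replaced by $M_+$ and $M_-$.
\end{theorem}

\begin{proof}
Consider the real algebra of dimension $2^{n+1}$ with generators $\gamma_0,\dots,\gamma_n$ and relations
\[ \gamma_i^2=-1,\qquad \gamma_0\gamma_k=-\gamma_k\gamma_0,\qquad \gamma_j\gamma_k=(-1)^{b_{jk}}\gamma_k\gamma_j . \]
Any two words in the generators commute or anticommute. Let $D$ be the set of signed words which are not central and have square $-1$. It contains all the $\gamma_i$. If $a,b\in D$ anticommute, then $ab\in D$. So the span $\kk$ of $D$ is a Lie algebra under $[a,b]=\frac12(ab-ba)$. Its center is zero, because conjugation by each $\gamma_i$ is diagonal on words and no element of $D$ is fixed by all of them.

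Let $\Lambda=\RR\oplus\theta(\kk)\oplus\eps(\kk)$, where $\theta(\kk)$ is an odd copy of $\kk$ and $\eps(\kk)$ is an even copy. Put $\theta(a)\theta(b)=\eps([b,a])$, and let all other products of elements of these copies be zero. This is an associative supercommutative algebra. The adjoint action of $\kk$ on both copies is a faithful action by derivations, so we have an odd datum.

For $a,c\in D$, the bracket $[c,a]$ is $ca$ if they anticommute, and zero otherwise. Hence $c$ is a rotor, and $\exp(\pi\operatorname{ad}c)$ is conjugation by $c$. So $E_k=\gamma_k$ satisfies the parity condition, and all mutated rotors lie in $D$. Take the $\theta(a)$ with $a\in D$ as odd generators. If $a$ anticommutes with $c$, then $(\theta(ca),\theta(a))$ is a pair as in the statement, since $\theta(ca)\theta(a)=\eps(aca)=\eps(c)$. Such an $a$ exists for every $c\in D$, which also shows that these elements generate $\Lambda$.
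\end{proof}

The $\gamma_k$ are modelled on the spin representations of \cite{hkl}. The odd variables in Theorem \ref{thm:every} satisfy relations, and in general this cannot be avoided.

\begin{theorem}\label{thm:free}
Let $\Sigma$ be a super seed over any odd datum whose algebra $\Lambda$ is a Grassmann algebra. Then there is a graph satisfying \eqref{eq:graph} whose edges are the indices $k$ with $E_k\neq0$.
\end{theorem}

\begin{proof}
Let $V=\nn/\nn^2$, so that $\operatorname{gr}\Lambda=\bigwedge V$. A nonzero rotor is not nilpotent, so it acts nontrivially on $V$. Its eigenvalue $\sqrt{-1}$ on $V\otimes\mathbb C$ is simple, since otherwise $2\sqrt{-1}$ would be an eigenvalue on $\bigwedge^2V\otimes\mathbb C$. So if $E_k\neq0$, the $(-1)$-eigenspace $\Pi_k$ of $\tau_k$ in $V$ is a plane, on which $E_k$ is a complex structure.

Choose a basis of $V$ which diagonalizes all the $\tau_j$, and take it as the vertex set. Each $\Pi_k$ is spanned by two basis vectors, which we join by an edge $k$. A scalar commutes with a complex structure on a plane, and a reflection does not. So $b_{jk}$ is odd exactly when $\tau_j$ is a reflection on $\Pi_k$, that is, when $j$ and $k$ have exactly one common endpoint.
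\end{proof}

\section{One and Two Mutations}

Fix a seed $\Sigma$ and write $L=L_\Sigma$. There is no nontrivial relation $\sum x^m\varphi(\lambda_m)=0$ with $\lambda_m\in\Lambda$. Indeed, if all $\lambda_m$ lie in $\nn^r$, then reducing modulo $\nn^{r+1}$ and using the linear independence of the $\bar x^m$ shows that they all lie in $\nn^{r+1}$. We may therefore drop $\varphi$ and regard $L=\bigoplus L_m$ as a subalgebra of $\RR[x^{\pm1/2}]\otimes\Lambda$.

Let $K\subset L$ be the span of the $x^m$ with $m_1,\dots,m_n\in\ZZ$. It is a unique factorization domain, and it maps isomorphically onto the body $\bar L$. A joint eigenbasis of the $\tau_k$ shows that $L$ is a free $K$-module of finite rank. Inverting an even element of $L$ has the same effect as inverting the element of $K$ with the same body, since their difference is nilpotent.

By the parity condition, the derivation $D_k=z_kE_k$ preserves $L$, and $L$ contains
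\[ P_k=1+z_k^2+d_kz_k\eps_k . \]
Let $u\in L_m$. If $m_k\in\ZZ$, then $D_ku=0$. If $m_k\notin\ZZ$, then $D_k^2u=-z_k^2u$, and $\eps_k$ annihilates $u$ and $D_ku$. Define
\begin{equation}\label{eq:T}
T_k(u)=\begin{cases}P_k^{-m_k}\,u&\text{if } m_k\in\ZZ,\\ P_k^{-m_k-1/2}\,(u+D_ku)&\text{if } m_k\notin\ZZ.\end{cases}
\end{equation}

\begin{lemma}\label{lem:one}
Let $\Sigma'=\mu_k\Sigma$ and $L'=L_{\Sigma'}$.
\begin{itemize}
\item[$(a)$] The substitution $x_k'\mapsto M_-/x_k$, $x_i\mapsto x_i$ for $i\neq k$, and $\varphi'(\lambda)\mapsto\varphi(\lambda)$ is an isomorphism $\iota\colon L'\to L$. It sends $z_k'$ to $z_k^{-1}$, and $z_j'$ to $z_jz_k^{[b_{kj}]_+}$ for $j\neq k$.
\item[$(b)$] The map $T_k$ extends to an automorphism of $L[P_k^{-1}]$, and $f=T_k(\iota f)$ for all $f\in L'$. In particular $L'=T_k(L)$.
\item[$(c)$] We have $\displaystyle L\cap L'=\bigoplus_{m_k\geq0}L_m\ \oplus\bigoplus_{m_k<0}T_k(L_m)$.
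\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ The substitution sends $(x')^{m'}$ to $x^m$, where $m_k=-m_k'$ and $m_i=m_i'+[-b_{ik}]_+m_k'$. By \eqref{eq:tau}, $\Lambda'_{m'}=\Lambda_m$. The formulas for the $z_j'$ follow from \eqref{eq:matrix}.

$(b)$ Since $x_k'=P_kM_-/x_k$, we have $(x')^{m'}\varphi'(\lambda)=P_k^{-m_k}x^m\varphi'(\lambda)$. If $m_k\in\ZZ$, then $\varphi'(\lambda)=\lambda$. Otherwise $\varphi'(\lambda)=(1+z_k^2)^{-1/2}(\lambda+D_k\lambda)$, and we may replace $1+z_k^2$ by $P_k$ because $\eps_k$ annihilates both terms. This proves $f=T_k(\iota f)$, so $T_k$ is a homomorphism. It fixes $P_k$, and its inverse is given by \eqref{eq:T} with the signs of $m_k$ and $D_k$ changed.

$(c)$ The map $T_k$ preserves the grading by $m_k$. Also $T_k(L_m)\subset L$ for $m_k\leq0$, and $T_k^{-1}(L_m)\subset L$ for $m_k\geq0$.
\end{proof}

By part $(c)$, $x_j$ lies in $L_{\mu_j\Sigma}$. Let $R_j(\Sigma)$ be the ring obtained from $L_{\mu_j\Sigma}$ by inverting the even elements whose bodies are coprime to $\bar x_j$ in $\bar L_{\mu_j\Sigma}$. The next lemma contains the cancellation which makes the theory work.

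\begin{lemma}\label{lem:two}
If $\Bt$ has full rank and $j\neq k$, then $L_{\mu_j\mu_k\Sigma}\subset R_j(\Sigma)$.
\end{lemma}

\begin{proof}
Neither ring changes if we replace $\Sigma$ by $\Sigma^\op$, so we may assume $b_{jk}\geq0$. Then $E_j'=E_j$, $\iota(z_j')=z_j$, and $\iota$ preserves the exponent of $x_j$. So $\iota T_j'=T_j\iota$, where $T_j'$ is the map \eqref{eq:T} for $\mu_k\Sigma$. We extend all maps to fractions with denominators of nonzero body. Lemma \ref{lem:one}$(b)$ gives
\[ L_{\mu_j\mu_k\Sigma}=T_kT_j(L). \]
Write $R=R_j(\Sigma)$, and let $L^a$ be the part of $L$ of degree $a$ in $x_j$. The ring $T_j(L)\subset R$ contains $L^{\geq0}$, and it is generated by
\begin{equation}\label{eq:gens}
L^0,\qquad x_j^{-1}(1+D_j)L^{1/2},\qquad w=P_j/x_j,\qquad w^{-1}.
\end{equation}
Its body is $\bar L^0[\bar w^{\pm1}]$, in which $\bar x_j$ is a unit multiple of $\bar P_j\in\bar L^0$.

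\textbf{The case $b_{jk}=0$.} By \eqref{eq:cases}, the derivations $D_j$ and $D_k$ commute, and both kill $P_j$ and $P_k$. All four have degree zero in $x_j$ and $x_k$. So $T_j$ and $T_k$ commute, and $T_kT_j(L)\subset T_j(L)[P_k^{-1}]$. The Newton polytopes of $\bar P_j=1+\bar z_j^2$ and $\bar P_k=1+\bar z_k^2$ are segments, which are not parallel since $\Bt$ has full rank. So these binomials are coprime, and $P_k$ is a unit of $R$.

\textbf{The case $b_{jk}>0$.} Now $z_k^2\in x_jL^{\geq0}$, so $\bar P_k\equiv1$ modulo $\bar x_j$, and again $P_k$ is a unit of $R$. Let $Q=L^{\geq0}[P_k^{-1}]\subset R$. For $u\in L_m$ with $m_j\geq0$, formula \eqref{eq:T} shows that $T_k(u)\in Q$ and
\begin{equation}\label{eq:first}
T_k(u)\equiv u+z_k\,(E_ku-d_km_k\eps_ku)\pmod{x_jQ}.
\end{equation}
The correction term has degree $m_j+b_{jk}/2$ in $x_j$. So it lies in $x_jQ$ unless $m_j=0$ and $b_{jk}=1$. In particular $T_k(L^0)\subset R$, and $T_k(f/x_j)\in f/x_j+Q$ for $f\in L^{1/2}$. This handles the first two sets of generators in \eqref{eq:gens}.

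Next we show that $T_k(w)\in R$. If $b_{jk}\geq2$, then $T_k(w)\in w+Q$. Suppose $b_{jk}=1$, so that $d_kb_{kj}=-d_j$. We have $E_k\eps_j=\eps([E_k,E_j])=-E_j\eps_k$, while $\eps_j\eps_k=0$ and $E_j^2\eps_k=-\eps_k$ by \eqref{eq:cases}. Applying \eqref{eq:first} to the terms of $P_j$ gives
\[ T_k(P_j)-P_j\equiv d_jz_k\,(z_j^2\eps_k-z_jE_j\eps_k)=-d_j\,(1+D_j)\,D_j(z_k\eps_k)\pmod{x_jQ}. \]
The right side lies in $(1+D_j)L^{1/2}$, which is contained in $x_jR$ by \eqref{eq:gens}. So $T_k(w)\in R$.

Finally, the body of $T_k(P_j)$ is $1+\bar z_j^2(1+\bar z_k^2)^{-b_{kj}}$. So the body of $T_k(w)$ lies in $\bar w+\bar L^0[\bar x_j]$. Modulo any prime factor of $\bar P_j$, this is a monic linear polynomial in $\bar w$, and hence is nonzero. So $T_k(w)$ is a unit of $R$.
\end{proof}

\section{The Laurent Phenomenon}

We follow the method of upper bounds from \cite{bfz}; see \cite{ghk} for its geometric form.

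\begin{theorem}\label{thm:laurent}
Every super cluster monomial lies in the Laurent ring of every seed. That is, $\cA\subset\UU$. Moreover:
\begin{itemize}
\item[$(a)$] If $\Bt$ has full rank, then $\UU=L_\Sigma\cap L_{\mu_1\Sigma}\cap\dots\cap L_{\mu_n\Sigma}$ for every seed $\Sigma$.
\item[$(b)$] For graph seeds, each super cluster monomial of the form $x^m\theta_S$ is an integer combination of the monomials of this form in any other seed. This includes all even and odd cluster variables.
\end{itemize}
\end{theorem}

\begin{proof}
First assume full rank, and let $U(\Sigma)$ be the intersection in $(a)$. Let $\Sigma'=\mu_k\Sigma$ and $f\in U(\Sigma)$. We claim that $f\in U(\Sigma')$. It lies in $L_{\Sigma'}$ and in $L_{\mu_k\Sigma'}=L_\Sigma$. For $j\neq k$, Lemma \ref{lem:one}$(c)$ and Lemma \ref{lem:two}, both applied to $\Sigma'$, give
\[ f\in L_{\Sigma'}\subset L_{\mu_j\Sigma'}[x_j^{-1}]\qquad\text{and}\qquad f\in L_{\mu_j\Sigma}\subset R_j(\Sigma'). \]
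Expand $f$ in a basis of $L_{\mu_j\Sigma'}$ over its factorial subring $K$. The reduced denominator of each coordinate divides a power of $\bar x_j$, and is also coprime to $\bar x_j$. So it is a unit, and $f\in L_{\mu_j\Sigma'}$.

By symmetry $U(\Sigma)=U(\Sigma')$, and $(a)$ follows. The super cluster monomials of $\Sigma$ lie in $U(\Sigma)$ by Lemma \ref{lem:one}$(c)$. Hence $\cA\subset\UU$.

For graph seeds, replace $L$ by the $\ZZ$-span of its monomials $x^m\theta_S$. The rotations $\rho_k$ are signed permutations of the generators, and $D_k$, $P_k$, and $\iota$ are defined over $\ZZ$. The ring $K$ is still factorial, and the binomials $\bar P_k$ are primitive. So the same proofs apply, and give $(b)$.

Now let $\Sigma$ be a seed of arbitrary rank. Append an $n\times n$ identity matrix to $\Bt$ as frozen rows, and take the standard seed with this matrix and the same rotors. The homomorphism $f\otimes\lambda\mapsto f(x_1,\dots,x_N,1,\dots,1)\varphi(\lambda)$ commutes with the formulas of Definition \ref{def:mutation}. It carries the Laurent expansions for the standard seed to Laurent expansions in $L_\Sigma$.
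\end{proof}

\begin{remark}
The parity condition is necessary. Suppose that $\Bt$ has full rank, and that we apply the same rules to a graph for which \eqref{eq:graph} fails at $(j,k)$. After mutating at $j$, the middle term of the exchange relation at $k$ is a monomial times $(x_j')^{|b_{jk}|/2}\varphi'(\eps_k')$. Its part quadratic in the odd variables contains an odd power of $(1+z_j^2)^{1/2}$. So the new variable is not even a rational function of the $\sqrt{x_i}$.
\end{remark}

\section{Newton Polytopes and Finite Type}

From now on $\Bt$ has full rank, except in Corollary \ref{cor:finite} and Section 9. We index the seeds, up to equivalence, by the vertices of the $n$-regular tree.

A \emph{weight} $v$ assigns real numbers to $x_1,\dots,x_N$, and gives $L_m$ the weight $\sum m_iv(x_i)$. We transport it along the tree by the rule $v(x_k')=\min(v(M_+),v(M_-))-v(x_k)$. We call $v$ \emph{generic} if $v(z_k)\neq0$ for all $k$ in all seeds. Transport is a homeomorphism of $\RR^N$, so generic weights are dense by Baire's theorem. Let $\Lh^v_\Sigma$ be the ring of formal sums of monomials which have finitely many terms below any given weight.

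\begin{lemma}\label{lem:lead}
Let $v$ be generic, and let $\Sigma_1$ be another seed, with variables $x_{1,i}$ and map $\varphi_1$. There is a continuous isomorphism $\Lh^v_{\Sigma_1}\to\Lh^v_\Sigma$ which is the identity on $\UU$, and which sends each monomial $u$ to $\ini(u)$ plus terms of higher weight. Here $\ini\colon L_{\Sigma_1}\to L_\Sigma$ is a weight-preserving isomorphism of the form
\[ \prod_ix_{1,i}^{m_i}\;\varphi_1(\lambda)\longmapsto x^{Am}\varphi(\rho\lambda), \]
where $A\in GL_N(\ZZ)$ and $\rho$ is a rotation.
\end{lemma}

\begin{proof}
By composing along the tree, it is enough to treat $\Sigma_1=\mu_k\Sigma$. Passing to opposite seeds if necessary, we may assume $v(z_k)>0$. Then $\iota$ preserves weights, and $T_k^{\pm1}(u)$ is $u$ plus terms of higher weight. So $T_k\iota$ extends to the required isomorphism, with $\ini=\iota$.
\end{proof}

We call this isomorphism \emph{$v$-expansion} in the seed $\Sigma$. For adjacent seeds it is the identity on the common dense subring $L[P_k^{-1}]$, so expansions in opposite directions are inverse to each other.

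For $f\in L_\Sigma$, let $\Newt(f)$ be the convex hull of the exponents $m$ which occur in $f$. The next theorem is a super version of the \emph{synchronicity} of \cite{nak}.

\begin{theorem}\label{thm:sync}\
\begin{itemize}
\item[$(a)$] A nonzero super cluster monomial $\prod_i x_{1,i}^{m_i}\,\varphi_1(\lambda)$ has Newton polytope $\sum_im_i\Newt(\bar x_{1,i})$.
\item[$(b)$] Two even cluster variables with the same body are equal.
\item[$(c)$] If two seeds have the same classical seed $(\Bt,\bar x)$ up to a permutation of indices, then they are equivalent up to the same permutation.
\end{itemize}
In particular, the exchange graph is the classical one.
\end{theorem}

\begin{proof}
$(a)$ For generic $v$, the lowest term of $x_{1,i}$ is $x^{Ae_i}$. Its coefficient is $1$, so it also gives the lowest term of $\bar x_{1,i}$. Hence $v$ attains its minimum on both polytopes at $Am$. Since generic weights are dense, the polytopes agree.

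$(b)$ Expand the second variable in a seed containing the first. By $(a)$ it has a single term, whose coefficient is $1$.

$(c)$ After renumbering, $(b)$ gives $x_{1,i}=x_i$ for all $i$. Fix a generic $v$. For $m\geq0$ and $\lambda$ in the space $\Lambda_m$ of $\Sigma_1$, the element $x^m\varphi_1(\lambda)$ has a single term by $(a)$, so it equals $x^m\varphi(\rho\lambda)$. These $\lambda$ span $\Lambda$, so $\varphi_1=\varphi\rho$. After an equivalence we may assume $\varphi_1=\varphi$. Now apply $(b)$ to the two variables obtained by mutating at $k$. Since $\eps$ is injective, the $k$-th rotors of the two seeds are positive multiples of each other. Both satisfy $E^3=-E$, so they are equal.
\end{proof}

\begin{corollary}\label{cor:finite}
A super cluster algebra has finitely many seeds up to equivalence if and only if $B$ is mutation equivalent to an orientation of a Dynkin diagram. Every connected Dynkin type occurs with some $E_k\neq0$. It occurs in this way over a Grassmann algebra if and only if it is not one of the types $\mathsf E_6,\mathsf E_7,\mathsf E_8$.
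\end{corollary}

\begin{proof}
In full rank, the first statement follows from Theorem \ref{thm:sync} and the classical classification \cite{fz2}. In general, we specialize from full rank for one direction, as in Theorem \ref{thm:laurent}, and take bodies for the other.

For the rest we may assume that $B$ is an oriented Dynkin diagram. In types $\mathsf A_n$ and $\mathsf G_2$, take $\Gamma$ to be a path. In type $\mathsf D_n$, take a path whose last edge is doubled. In types $\mathsf B_n$, $\mathsf C_n$, and $\mathsf F_4$, let $|b_{kj}|=2$ at the double bond, and take a path whose edges are the nodes on the same side as $j$. In each case \eqref{eq:graph} holds.

The types $\mathsf E_n$ occur by Theorem \ref{thm:every}. Suppose one of them occurs over a Grassmann algebra, and take the graph of Theorem \ref{thm:free}. By \eqref{eq:graph} and connectedness, every node is an edge of the graph. Each of the three neighbors of the branch node shares an endpoint with it, so two of them share an endpoint with each other. These two are not adjacent in the diagram, so they are parallel edges. Then they have the same neighbors in the diagram, which is false in type $\mathsf E_n$.
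\end{proof}

The role of $\mathsf E_6$ here is familiar from the theory of transvection groups over $\mathbb F_2$; see \cite{seven}.

\section{Wall-Crossing}

In this section and the next, $B$ is skew-symmetric and all $d_k=1$. Write $\NN^n_+=\ZZ^n_{\geq0}\setminus\{0\}$. For $\nu\in\ZZ^n$, put
\[ z^\nu=\prod_kz_k^{\nu_k}=x^{p(\nu)},\qquad \tau^\nu=\prod_k\tau_k^{\nu_k},\qquad \pr\nu m=\sum_{k\leq n}\nu_km_k . \]
The map $p=\frac12\Bt$ is injective, and the form $\pr\nu{p(\nu')}$ is skew-symmetric. The involution $\tau^\nu$ acts on $\Lambda_m$ by $(-1)^{2\pr\nu m}$.

Extend the bracket of $\kk$ to a Poisson bracket on $\Sym\kk$, and extend $\eps$ to a homomorphism $\Sym\kk\to\Lambda$. For $H\in\Sym\kk$, define a derivation $X_H$ of $\Lambda$, linear in $H$, by $X_E=E$ for $E\in\kk$ and $X_{HH'}=\eps(H)X_{H'}+\eps(H')X_H$. The Leibniz rule gives
\begin{equation}\label{eq:ham}
X_H\,\eps(H')=\eps(\{H,H'\}),\qquad [X_H,X_{H'}]=X_{\{H,H'\}} .
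\end{equation}

\begin{definition}
A rotor $E$ \emph{has class} $\nu\in\ZZ^n$ if $\exp(\pi E)=\tau^\nu$ and $z^\nu\eps(E)\in L$. This depends only on $\nu$ modulo $2$. Let $\HH_\nu\subset\Sym\kk$ be spanned by the products of rotors whose classes add up to $\nu$ modulo $2$. The empty product is allowed when $\nu$ is even. Let $\fg_\nu$ be the space of the following derivations of $L$, for $H\in\HH_\nu$:
\[ \delta_{\nu,H}(x^m\lambda)=z^\nu x^m\big(X_H\lambda-\pr\nu m\,\eps(H)\lambda\big). \]
\end{definition}

\begin{lemma}\label{lem:lie}\
\begin{itemize}
\item[$(a)$] $[\fg_\nu,\fg_{\nu'}]\subset\fg_{\nu+\nu'}$.
\item[$(b)$] If $\pr\nu m=0$, then $\fg_\nu$ annihilates $L_m$.
\item[$(c)$] The Lie algebra $\bigoplus\fg_\nu$ is the same for equivalent and opposite seeds. The map $\iota$ identifies the Lie algebras of $\mu_k\Sigma$ and $\Sigma$, and preserves the pairing $\pr\nu m$.
\end{itemize}
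\end{lemma}

\begin{proof}
$(a)$ Expanding the commutator and using \eqref{eq:ham} gives
\[ [\delta_{\nu,H},\delta_{\nu',H'}]=\delta_{\nu+\nu',\,H''},\qquad H''=\{H,H'\}-\pr\nu{p(\nu')}HH' . \]
So it is enough to consider the bracket of rotors $E,E'$ of classes $\nu,\nu'$. Conjugation by $\tau^\nu$ on $E'$, and by $\tau^{\nu'}$ on $E$, are both multiplication by the sign $(-1)^{2\pr\nu{p(\nu')}}$. If this sign is $1$, then $[E,E']=0$, as in \eqref{eq:cases}. Otherwise $[E,E']=\rho E'\rho^{-1}$ with $\rho=\exp(\frac\pi2E)$. This is a rotor, and it has class $\nu+\nu'$ because $\rho\tau^{\nu'}\rho^{-1}=\rho^2\tau^{\nu'}=\tau^{\nu+\nu'}$.

$(b)$ We show that for $H\in\HH_\nu$,
\[ X_H\lambda=0\ \text{ if }\ \tau^\nu\lambda=\lambda,\qquad\qquad \eps(H)\lambda=0\ \text{ if }\ \tau^\nu\lambda=-\lambda . \]
This holds for $1$ and for rotors. Suppose it holds for $H\in\HH_\nu$ and $H'\in\HH_{\nu'}$, and let $\lambda$ be a joint eigenvector of $\tau^\nu$ and $\tau^{\nu'}$. If the eigenvalues differ, then $\eps(HH')\lambda=0$. If both are $1$, then $X_{HH'}\lambda=0$. If both are $-1$, apply $X_{H'}$ to $\eps(H)\lambda=0$, apply $X_H$ to $\eps(H')\lambda=0$, and add. The two Poisson brackets cancel, leaving $X_{HH'}\lambda=0$.

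$(c)$ The statement for equivalent seeds is clear. For the opposite seed, $\delta^\op_{\nu,H^\op}=-\delta_{-\nu,H}$, where $H^\op$ is obtained from $H$ by negating each rotor. Finally, define $\nu^\circ$ by $\iota((z')^\nu)=z^{\nu^\circ}$. By Lemma \ref{lem:one}$(a)$, $e_k^\circ=-e_k$ and $e_j^\circ=e_j+[-b_{jk}]_+e_k$ for $j\neq k$. So $(\tau')^\nu=\tau^{\nu^\circ}$ by \eqref{eq:tau}, and $\pr\nu{m'}=\pr{\nu^\circ}m$ whenever $\iota((x')^{m'})=x^m$. Hence $\HH'_\nu=\HH_{\nu^\circ}$ and $\iota\,\delta'_{\nu,H}=\delta_{\nu^\circ,H}\,\iota$.
\end{proof}

For a subsemigroup $C\subset\NN^n_+$, let $G(C)=\exp\prod_{\nu\in C}\fg_\nu$. This is a group by Lemma \ref{lem:lie}$(a)$. By taking logarithms, we see that an element of $G(\NN^n_+)$ lies in $G(C)$ exactly when its homogeneous components have degrees in $C\cup\{0\}$.

The rotor $E_k$ has class $e_k$. On $L_m$ we have $T_k=\exp(\arctan(z_k)E_k-m_k\log P_k)$, and $\log P_k=\log(1+z_k^2)+z_k\eps_k/(1+z_k^2)$. Expanding in $z_k$ gives
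\begin{equation}\label{eq:dilog}
T_k=\exp\Big(\sum_{s\geq1}\frac{(-1)^{s-1}}{2s^2}\,\delta_{2se_k,\,1}+\sum_{s\geq0}\frac{(-1)^s}{2s+1}\,\delta_{(2s+1)e_k,\,E_k}\Big)\in G(\ZZ_{>0}e_k).
\end{equation}

Call a weight \emph{$\Sigma$-positive} if $v(z_k)>0$ for all $k$ in the seed $\Sigma$. For $\Sigma'=\mu_k\Sigma$, let $\iota'\colon L\to L'$ be the map of Lemma \ref{lem:one}$(a)$ for the reverse mutation. Define the \emph{tropical mutation} to be the linear bijection
\[ t\colon L\to L',\qquad t=\begin{cases}\iota^{-1}&\text{on $L_m$ with } m_k\leq0,\\ \iota'&\text{on $L_m$ with } m_k\geq0.\end{cases} \]
When $m_k=0$, both maps are the identity. We use the following classical facts, which were conjectured in \cite{fz4} and proved in \cite[Theorem 1.7]{dwz}. To include frozen coordinates, regard the frozen vertices as mutable vertices which are never mutated.

\begin{itemize}
\item[(C1)] For each seed $\Sigma_1$ there are \emph{$c$-vectors} $\mathbf c_j\in\pm\NN^n_+$ such that $v(z_{1,j})=v(z^{\mathbf c_j})$ for all $\Sigma$-positive $v$. So these weights are generic, and they all give the same map $\ini\colon L_{\Sigma_1}\to L$. It sends $z_{1,j}$ to $z^{\mathbf c_j}$, and $x_{1,i}$ to $x^{\mathbf g_i}$, where $\mathbf g_i$ is the \emph{$g$-vector} with respect to $\Sigma$.
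\item[(C2)] For each $k$, the $k$-th coordinates of the $\mathbf g_i$ are all nonnegative or all nonpositive. The $g$-vectors of $\Sigma_1$ with respect to $\mu_k\Sigma$ are the exponents of the $t(x^{\mathbf g_i})$.
\end{itemize}

For $\Sigma$-positive $v$, write the $v$-expansion from $\Sigma_1$ to $\Sigma$ as $\Phi_{\Sigma,\Sigma_1}\circ\ini$.

\begin{lemma}\label{lem:phi}
We have $\Phi_{\Sigma,\Sigma_1}\in G(\NN^n_+)$. Moreover $\Phi_{\Sigma,\mu_j\Sigma_1}\in\Phi_{\Sigma,\Sigma_1}\,G(\ZZ_{>0}|\mathbf c_j|)$, where $|\mathbf c_j|=\pm\mathbf c_j\in\NN^n_+$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{lem:lead}, $\Phi_{\Sigma,\mu_j\Sigma_1}=\Phi_{\Sigma,\Sigma_1}\circ\ini\circ\,T\circ\ini^{-1}$. Here $T$ is the map $T_j$ of $\Sigma_1$ or of $\Sigma_1^\op$, according to the sign of $\mathbf c_j$. So the second statement follows from \eqref{eq:dilog} and Lemma \ref{lem:lie}$(c)$. The first follows by induction along the tree.
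\end{proof}

Now fix $\Sigma'=\mu_k\Sigma$, a $\Sigma$-positive weight $v$, and a $\Sigma'$-positive weight $v'$. Let $C$ be the set of $\nu\in\NN^n_+$ for which $\iota'(z^\nu)$ has nonnegative exponents in the $z_j'$. Explicitly,
\[ C=\Big\{\nu\in\NN^n_+:\ \nu_k\leq\sum_j[b_{jk}]_+\nu_j\Big\}. \]
Define $C'$ in the same way, with the two seeds interchanged. The group $G(C)$ acts on both $\Lh^v_\Sigma$ and $\Lh^{v'}_\Sigma$.

\begin{lemma}\label{lem:same}
Let $\Sigma_1$ be any seed.
\begin{itemize}
\item[$(a)$] Suppose its $g$-vectors with respect to $\Sigma$ have nonnegative $k$-th coordinates. Then $\Phi_{\Sigma,\Sigma_1}\in G(C)$, and the $v'$-expansion from $\Sigma_1$ to $\Sigma$ is given by the same formula $\Phi_{\Sigma,\Sigma_1}\circ\ini$ as the $v$-expansion.
\item[$(b)$] For $f\in L\cap L'$, the $v$-expansion and the $v'$-expansion of $f$ in $\Sigma_1$ are the same formal series.
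\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ By (C2), the $v'$-lowest term of $x_{1,i}$ in $L'$ is $\iota'(x^{\mathbf g_i})$. For $v'$, the map $\ini\colon L\to L'$ is $\iota'$. So $x^{\mathbf g_i}$ is the lowest term of $x_{1,i}$ in $L$ for both weights. Hence the two weights give the same matrix $A$ in Lemma \ref{lem:lead}, and they expand $x_{1,i}^{-1}$ as the same geometric series. By Theorem \ref{thm:laurent}, a super cluster monomial of $\Sigma_1$ has the same finite expansion for both weights, and therefore the same lowest term. These elements generate $L_{\Sigma_1}$, so the two expansions agree on $L_{\Sigma_1}$, and so do the two maps $\ini$. It follows that each nonzero degree $\nu$ occurring in $\Phi_{\Sigma,\Sigma_1}$ has $v'(z^\nu)>0$. This holds for every $\Sigma'$-positive $v'$, so $\nu\in C$.

$(b)$ By (C2), the hypothesis of $(a)$ holds after possibly interchanging $\Sigma$ and $\Sigma'$. Then both expansions of $f$ equal $\ini^{-1}\Phi_{\Sigma,\Sigma_1}^{-1}f$.
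\end{proof}

\section{The Canonical Basis}

We now also assume that $B$ has a \emph{green-to-red sequence}. This means that some seed $\Sigma^\dagger$ has only negative $c$-vectors with respect to $\Sigma$. Examples include acyclic quivers \cite{bdp} and the quivers of surfaces with nonempty boundary \cite{mills}. We need one more classical fact.

\begin{itemize}
\item[(C3)] After renumbering, $\Sigma^\dagger$ has $\mathbf c_j=-e_j$, and the first $n$ coordinates of $\mathbf g_j$ form the vector $-e_j$ \cite[Proposition 2.10]{bdp}. The seed $\mu_k(\Sigma^\dagger)$ has the same properties with respect to $\mu_k\Sigma$ \cite[Section 3.2]{muller}.
\end{itemize}

Cluster variables are determined by their $g$-vectors \cite{dwz}, so $\Sigma^\dagger$ is unique up to equivalence by Theorem \ref{thm:sync}. Put $\Psi=\Phi_{\Sigma,\Sigma^\dagger}$.

We will describe the basis through its dual functionals. In the classical case, such functionals appear in \cite[Section 6]{ghkk}. The factorizations below are those of Kontsevich and Soibelman \cite{ks}, and the idea of proving finiteness by bounding degrees in both $\Sigma$ and $\Sigma^\dagger$ is due to Qin \cite{qin}.

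Call a factorization $ab$ of an element of $G(\NN^n_+)$ \emph{adapted to $m$} if
\[ a\in G(\{\nu\in\NN^n_+:\pr\nu m\leq0\}),\qquad b\in G(\{\nu\in\NN^n_+:\pr\nu m\geq0\}). \]
Solving degree by degree shows that one exists, even with strict inequality for $a$. For an element of $G(C)$, both factors can be taken in $G(C)$. Write $[f]_m$ for the component of $f$ in $L_m$.

\begin{definition}
For $f\in\Lh^v_\Sigma$, let $c_m(f)=[a^{-1}f]_m$, where $\Psi=ab$ is adapted to $m$. Put $c(f)=\sum_mc_m(f)$.
\end{definition}

This does not depend on the factorization. Indeed, two choices of $a^{-1}$ differ on the left by an element of $G(\{\nu:\pr\nu m=0\})$. For such $\nu$ we also have $\pr\nu{m-p(\nu)}=0$, so $\fg_\nu$ annihilates $L_{m-p(\nu)}$ by Lemma \ref{lem:lie}$(b)$. Hence this element does not change the component in $L_m$.

For $u\in L_m$, the series $c(u)-u$ has exponents in $m+p(\NN^n_+)$. So $c$ is a continuous linear bijection of $\Lh^v_\Sigma$.

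\begin{definition}
The \emph{super theta function} of a monomial $u\in L_m$ is $\vartheta(u)=c^{-1}(u)$. It equals $u$ plus terms with exponents in $m+p(\NN^n_+)$.
\end{definition}

Let $c'$ and $\vartheta'$ be the corresponding maps for $\Sigma'=\mu_k\Sigma$. Choose a weight $v_0$ with $v_0(z_k)=0$ and $v_0(z_j)>0$ for $j\neq k$. It has the same properties in $\Sigma'$. The maps $\iota$ and $T_k$ preserve $v_0$, so $L$ and $L'$ induce the same grading by $v_0$ on $W=L\cap L'$.

\begin{lemma}\label{lem:invariance}\
\begin{itemize}
\item[$(a)$] For $f\in W$, we have $c'(f)=t(c(f))$, term by term.
\item[$(b)$] For $u\in L_m$, there are $v_0$-homogeneous elements $f_0,f_1,\ldots\in W$, with weights increasing to infinity, such that $\vartheta(u)=\sum f_r$ in $\Lh^v_\Sigma$ and $\vartheta'(tu)=\sum f_r$ in $\Lh^{v'}_{\Sigma'}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $h=\Phi_{\Sigma,\,\mu_k\Sigma^\dagger}$ and $h'=\Phi_{\Sigma',\Sigma^\dagger}$. By (C2) and (C3), Lemma \ref{lem:same}$(a)$ applies to both. So $h\in G(C)$ and $h'\in G(C')$, and $h'$ also computes the $v$-expansion from $\Sigma^\dagger$ to $\Sigma'$. Together with Lemma \ref{lem:phi}, this gives
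\[ \Psi\in h\,G(\ZZ_{>0}e_k)\qquad\text{and}\qquad \Psi=T_k\circ\iota h'\iota^{-1}. \]
Suppose $m_k\geq0$, and let $h=ab$ be adapted to $m$, with $a\in G(C)$. The extra factor in $G(\ZZ_{>0}e_k)$ can be absorbed into $b$, so
\begin{equation}\label{eq:cplus}
c_m(f)=[a^{-1}f]_m .
\end{equation}
Suppose $m_k\leq0$, and let $\iota((x')^{m'})=x^m$. Let $h'=a'b'$ be adapted to $m'$, with $a'\in G(C')$. Then $\Psi=(T_k\,\iota a'\iota^{-1})(\iota b'\iota^{-1})$ is adapted to $m$, so
\begin{equation}\label{eq:cminus}
c_m(f)=[\iota\,(a')^{-1}\iota^{-1}T_k^{-1}f]_m=\iota\,c'_{m'}(f).
\end{equation}
For the last equality, note that $\iota^{-1}T_k^{-1}f$ is $f$ written in $L'$, and apply \eqref{eq:cplus} to $\Sigma'$. This proves $(a)$ for $m_k\leq0$. Interchanging the two seeds proves it for $m_k\geq0$.

$(b)$ Let $s\colon L\to W$ be the identity on $L_m$ for $m_k\geq0$, and $T_k$ for $m_k\leq0$. By Lemma \ref{lem:one}$(c)$ it is a bijection, and it preserves $v_0$. The weight $v_0$ is positive on $C$ and $C'$, and it is below any given bound on only finitely many of their elements. So \eqref{eq:cplus} and \eqref{eq:cminus} show that $c(s(u))$ lies in $\Lh^{v_0}_\Sigma$, and that its part of lowest $v_0$-weight is obtained by replacing $a$ and $a'$ with $1$. That part is $u$, and the other terms are higher by at least a fixed positive amount.

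Hence $c\circ s$ extends to a continuous bijection of $\Lh^{v_0}_\Sigma$. In other words, there is a unique series $\sum f_r$ of homogeneous elements of $W$, with weights increasing to infinity, such that $\sum c(f_r)=u$. The maps $s$ and $c$ only move exponents by elements of $p(\ZZ^n_{\geq0})$, so all the $f_r$ have exponents in $m+p(\ZZ^n_{\geq0})$. Therefore the series also converges in $\Lh^v_\Sigma$, where its sum is $\vartheta(u)$.

In the same way, $\vartheta'(tu)$ is the sum of the unique such series with $\sum c'(f_r)=tu$. By $(a)$, the two series coincide.
\end{proof}

\begin{theorem}\label{thm:basis}
Suppose that $B$ is skew-symmetric and has a green-to-red sequence, and that $\Bt$ has full rank. Then:
\begin{itemize}
\item[$(a)$] Each super theta function is a finite sum, and lies in $\UU$. It does not depend on the seed, in the sense that $\vartheta(u)=\vartheta'(tu)$.
\item[$(b)$] The map $\vartheta\colon L\to\UU$ is a linear isomorphism. Thus $\UU=\bigoplus_m\vartheta(L_m)$, where $\vartheta(L_m)\cong\Lambda_m$.
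\item[$(c)$] Every super cluster monomial is a super theta function.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ Let $0\neq u\in L_m$. Transport $u$ along the tree by tropical mutation. In each seed $\Sigma_1$ we get a theta function, which we expand in the fixed seed $\Sigma^\dagger$ using a $\Sigma_1$-positive weight. By Lemmas \ref{lem:invariance}$(b)$ and \ref{lem:same}$(b)$, adjacent choices of $\Sigma_1$ give the same formal series. So this series $F$ is independent of $\Sigma_1$.

Let $p^\dagger$ be the map $p$ of $\Sigma^\dagger$. For $\Sigma_1=\Sigma$ we have $F=\ini^{-1}\Psi^{-1}\vartheta(u)$. Let $m^*$ be the exponent of $\ini^{-1}(u)$. By (C3), $\ini(z_j^\dagger)=z_j^{-1}$. So $F$ has exponents in $m^*-p^\dagger(\ZZ^n_{\geq0})$, and $m^*$ occurs. For $\Sigma_1=\Sigma^\dagger$ we see that $F$ has exponents in $m^\dagger+p^\dagger(\ZZ^n_{\geq0})$, where $m^\dagger$ is the exponent of the transported monomial. Since $p^\dagger$ is injective, $F$ is a finite sum. We also record that
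\begin{equation}\label{eq:bound}
m^*\in m^\dagger+p^\dagger(\ZZ^n_{\geq0}).
\end{equation}
So the theta function in $\Sigma^\dagger$ is finite. By Lemma \ref{lem:invariance}$(b)$, if the theta function in one seed is finite, then the one in an adjacent seed is finite and equal to it. This proves $(a)$.

$(b)$ Since $c$ is a bijection, we only need to show that $c(f)$ is a finite sum for $f\in\UU$. Suppose $u=c_m(f)\neq0$. Then $m\in Y+p(\ZZ^n_{\geq0})$, where $Y$ is the finite set of exponents of $f$ in $\Sigma$. By Lemma \ref{lem:invariance}$(a)$, the transport of $u$ to $\Sigma^\dagger$ is a term of the corresponding series in that seed. So $m^\dagger\in Y^\dagger+p^\dagger(\ZZ^n_{\geq0})$, where $Y^\dagger$ is the set of exponents of $f$ in $\Sigma^\dagger$. By \eqref{eq:bound} the same holds for $m^*$. Applying $\ini$, we get $m\in AY^\dagger-p(\ZZ^n_{\geq0})$. Only finitely many $m$ satisfy both conditions.

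$(c)$ By $(a)$, it is enough to show that $c(u)=u$ when $u\in L_m$ and $m_1,\dots,m_n\geq0$. Suppose that $c_{m+p(\nu)}(u)\neq0$ for some $\nu\in\NN^n_+$. Using a factorization with strict inequality for $a$, we get $0>\pr\nu{m+p(\nu)}=\pr\nu m\geq0$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:basis}
For a graph seed satisfying these hypotheses, $\UU$ has the basis $\{\vartheta(x^m\theta_S)\}$. Here $S$ ranges over the sets of vertices of $\Gamma$, and $m\in(\frac12\ZZ)^N$ satisfies, for each $k\leq n$,
\[ m_k\notin\ZZ\iff k\text{ has exactly one endpoint in }S . \]
Up to signs, this basis is independent of the seed and contains the super cluster monomials $x^m\theta_S$ of every seed.
\end{corollary}

\begin{proof}
These monomials form a basis of $L$, and $t$ carries it to the corresponding basis of $L'$ up to signs.
\end{proof}

The same holds for the seeds of Theorem \ref{thm:every}, with $1$, $\theta(a)$, and $\eps(a)$ for $a\in D/\pm$ in place of the $\theta_S$.

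\begin{corollary}
In types $\mathsf A$, $\mathsf D$, and $\mathsf E$ with full rank, $\cA=\UU$, and the super theta functions are exactly the super cluster monomials.
\end{corollary}

\begin{proof}
In finite type, the cones spanned by the $g$-vectors of the seeds cover $\RR^n$ (see \cite{reading}). So by (C2), tropical mutation carries any monomial to a super cluster monomial of some seed.
\end{proof}

\section{Examples and Questions}

\begin{example}[Surfaces]
Take a marked surface, possibly with punctures, and an oriented triangulation without self-folded triangles. Its cluster variables are indexed by tagged arcs, or by plain arcs for a closed surface with one puncture, whatever the coefficients \cite{fst,ft}. Apply Theorem \ref{thm:sync} with extra frozen rows, and then set the extra variables equal to $1$. We find that each of these arcs, notched or not, has a well-defined super $\lambda$-length. By Theorem \ref{thm:laurent} it has an integral Laurent expansion.

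If $\Gamma$ has two vertices and all edges point the same way, then every exchange relation involves the same element $\sigma\theta$. For the annulus and the torus, this gives the super Fibonacci numbers of \cite{moz2} and the super Markov numbers of \cite{mus}.
\end{example}

\begin{example}[Type $\mathsf G_2$]
Let $b_{12}=1$, $b_{21}=-3$, $d_1=3$, and $d_2=1$. Let $\Gamma$ be the path with $\eps_1=\theta_1\theta_2$ and $\eps_2=\theta_2\theta_3$, and put $\eps_3=\theta_3\theta_1$. Mutating at $2$ and then at $1$ gives
\begin{align*}
x_2'&=\frac{1+x_1+\sqrt{x_1}\,\eps_2}{x_2},\\
x_1'&=\frac{x_2^3+(1+x_1)^3+3\sqrt{x_1}\,(1+x_1)^2\eps_2+3x_2^{3/2}(1+x_1)(\eps_1+\sqrt{x_1}\,\eps_3)}{x_1x_2^3}.
\end{align*}
At $x_1=x_2=1$, eight alternating mutations produce
\begin{gather*}
2+\eps_2,\qquad 9+6\eps_1+12\eps_2+6\eps_3,\qquad 5+4\eps_1+4\eps_2+2\eps_3,\\
14+24\eps_1+18\eps_2+9\eps_3,\qquad 3+3\eps_1+\eps_2+\eps_3,\qquad 2+3\eps_1,\qquad 1,\qquad 1 .
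\end{gather*}
The coefficients are integers and the period is $8$, as Theorems \ref{thm:laurent} and \ref{thm:sync} predict.
\end{example}

\begin{example}[A super Somos sequence]
The Somos-4 quiver has $b_{21}=b_{41}=b_{43}=1$, $b_{32}=3$, and $b_{31}=b_{42}=-2$. It does not come from a surface, but modulo $2$ it is the line graph of a square. Mutating at $1,2,3,4,1,\dots$ leaves the square unchanged. Step $i$ is
\[ x_ix_{i+4}=x_{i+1}x_{i+3}+x_{i+2}^2+x_{i+2}\sqrt{x_{i+1}x_{i+3}}\;\theta_i\theta_{i+1}, \]
with the odd indices read modulo $4$, followed by the rotation \eqref{eq:graphmut} of $(\theta_i,\theta_{i+1})$. If $x_1=\dots=x_4=1$, then every $x_i$ is an integer polynomial in the four initial odd variables.
\end{example}

We close with three questions.

\begin{question}
For polygons, the terms of a super cluster variable are counted by double dimer covers \cite{moz2}, and by quiver Grassmannians over the dual numbers \cite{cfgs}. Is there a formula of this kind for every super cluster algebra? For which seeds can it be made free of signs?
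\end{question}

\begin{question}
Does Theorem \ref{thm:basis} hold for skew-symmetrizable matrices? Our proof uses skew-symmetry in Lemma \ref{lem:lie}.
\end{question}

\begin{question}
Can Definition \ref{def:mutation} be extended, by attaching additional even variables to the edges of $\Gamma$, so that it includes the $\mathcal N=2$ relations of \cite{ipz}?
\end{question}

\end{document}
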